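\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

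\title[A square-root threshold for Egyptian fractions]
{Unit fractions fill a central block above a square-root threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how sparse a set of denominators can be and still be forced to
produce every admissible Egyptian fraction in an interval. Let $A$ be any set of
integers up to $N$, each a product of two factors at most $y$. If
$|A|\ge N^{\eta}\sqrt{Ny}$, then $A$ has a large subset $B$ whose reciprocal
subsums include every multiple of $1/\lcm(B)$ in their range, apart from a
proportion $N^{-\eta}$ of the range at each end. The threshold $\sqrt{Ny}$ is
sharp. For semiprimes we locate it up to logarithms: a graph on the primes up to
$x$ needs $x^{3/2}(\log x)^{O(1)}$ edges. As an application we extend Graham's
criterion for sums of distinct reciprocals to polynomially thin sets with no
multiplicative structure, assuming only a level of distribution. For example, a
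positive rational is a finite sum of reciprocals of distinct integers without the
digit $9$ if and only if it is less than Kempner's constant $22.9206\ldots$.
Near the threshold a random subsum need not be equidistributed, so the usual
circle method is unavailable. We replace it by an $\ell^1$ inequality for the
number of subset sums, valid in every finitely generated abelian group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Egyptian fractions from a prescribed set}
For $A\subseteq\N$ put
\[
R(A)=\sum_{n\in A}\frac1n,\qquad
\cE(A)=\{R(S):S\subseteq A\text{ finite}\},
\]
and for finite $A$ put $L(A)=\lcm(A)$. We call the elements of $\cE(A)$ the
\emph{subsums} of $A$. A basic problem, going back to Graham \cite{Graham} and to
Erd\H{o}s and Graham \cite{EG}, is to decide for which $A$ the only restrictions
on a subsum are the evident ones on its size and its denominator.

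There are two main kinds of answer. The first uses structure. Graham
\cite{Graham} treated multiplicatively generated sets such as the squares. Butler,
Erd\H{o}s and Graham \cite{BEG} treated products of three distinct primes, and Li
\cite{Li1} treated \emph{semiprimes}, the products of two distinct primes. The core
of both papers is a \emph{central block} lemma, which we express as follows.

\begin{definition}
A finite set $B\subset\N$ is \emph{$\eps$-full} if every integer multiple of
$1/L(B)$ in the interval $[\eps R(B),(1-\eps)R(B)]$ belongs to $\cE(B)$.
\end{definition}

In these terms Li showed that the set of all semiprimes formed from the first
$k\ge10$ primes is $\frac16$-full. Tang \cite{Tang}, and then Li \cite{Li2}, used
the circle method on specially designed sets of semiprimes to represent every
positive rational with squarefree denominator (Erd\H{o}s Problem \#306).

The second kind of answer uses only the size of $A$ and the smoothness of its
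elements. Here belong the colouring theorem of Croot \cite{Croot}, the density
theorem of Bloom \cite{Bloom}, and the refinements of Liu and Sawhney \cite{LS}.
These concern sets whose density in $[1,N]$ is at least a negative power of
$\log N$.

\subsection{Main results}
We show that a central block needs neither a special construction nor logarithmic
density, and we find the size at which it becomes unavoidable.

\begin{theorem}[square-root threshold]\label{thm:main}
Let $N\ge3$ and $\sqrt N\le y\le N$. Let $A\subseteq[1,N]$ be a set of integers,
each a product of two positive integers not exceeding $y$. Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|A|\ge N^{\eta}\sqrt{Ny}$ and $\eps=N^{-\eta}$, where $\eta>0$ and $N$ is
large in terms of $\eta$; or
\item $A$ consists of semiprimes, $0<\eps\le\frac1{10}$, and
$|A|\ge C\eps^{-1/2}(\log N)^7\sqrt{Ny}$, where $C$ is a sufficiently large
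absolute constant.
\end{enumerate}
Then $A$ contains an $\eps$-full set $B$ with $|B|\ge1/\eps$ and
$R(B)\ge y/(\eps N)$. Moreover, some nonzero subsum of $B$ has denominator smaller
than every element of $B$.
\end{theorem}

Passing to a subset is necessary, since a large prime may divide just one element
of $A$. Repeated application partitions all but $N^\eta\sqrt{Ny}$ elements of $A$
into full sets. Just below the threshold, both conclusions fail.

\begin{theorem}[sharpness]\label{thm:sharp}
For $\sqrt N\le y\le N/8$ there is a set $A$ of $\gg\sqrt{Ny}/(\log N)^{3/2}$
semiprimes up to $N$, with prime factors at most $y$, having the following
properties. No subset with three or more elements is $\frac1{10}$-full, and for
every nonempty $S\subseteq A$ the denominator of $R(S)$ is at least $\max S$.
\end{theorem}

Taking $N=x^2$ and $y=x$, the threshold for a graph on the primes up to $x$ is
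$x^{3/2}(\log x)^{O(1)}$ edges. Smooth numbers factor in the required way, which
gives power savings in the setting of Croot and Bloom. Recall that an integer is
\emph{$y$-smooth} if it has no prime factor above $y$.

\begin{corollary}\label{cor:smooth}
Let $\eta>0$, let $N$ be large in terms of $\eta$, and let $A\subseteq[1,N]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $N^{2/3}\le y\le N$ and $A$ consists of at least $N^\eta\sqrt{Ny}$
integers that are $y$-smooth, then the conclusion of Theorem~\ref{thm:main} holds
with $\eps=N^{-\eta}$.
\item If $A$ consists of at least $N^{3/4+\eta}$ integers that are
$N^{\eta/2}$-smooth, then $R(S)$ is a unit fraction for some $S\subseteq A$ with
$|S|\ge2$.
\end{enumerate}
\end{corollary}

The exponent in (a) is optimal by Theorem~\ref{thm:sharp}. Our second main result
describes $\cE(A)$ exactly for a large class of thin infinite sets.

\begin{definition}\label{def:wd}
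A set $A\subseteq\N$ is \emph{well distributed} if there are an integer $g\ge2$
and constants $0<2\kappa<\theta<\frac12$ with the following property. For each
fixed $b\ge1$, as $N\to\infty$ through powers of $g$, a proportion $1-o(1)$ of the
pairs of distinct primes $q,q'\in(N^\theta,gN^\theta]$ satisfy
\begin{equation}\label{eq:wd}
\#\{n\in A\cap(N,gN]:\ bqq'\mid n\}\ \ge\ N^{1-2\theta-\kappa}.
\end{equation}
\end{definition}

This asks only for a lower bound on the number of multiples of most moduli, and it
is designed for sets of density about $N^{-\kappa}$.

\begin{theorem}[Graham's criterion for thin sets]\label{thm:thin}
Let $A$ be well distributed. A positive rational $r$ belongs to $\cE(A)$ if and
only if $\cE(A)$ meets $[r,r+\xi)$ for every $\xi>0$. In particular, if
$1/n\le R(A\cap(n,\infty))$ for all $n\in A$, then $\cE(A)$ is the set of all
rationals in $[0,R(A))$.
\end{theorem}

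\begin{corollary}\label{cor:examples}
Let $r$ be a positive rational.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r$ is a finite sum of reciprocals of distinct integers with no decimal digit
$9$ if and only if $r$ is less than the sum $22.9206\ldots$ of Kempner's series
\cite{Kempner,Baillie}.
\item For $1<c<10/9$, $r$ is a finite sum of reciprocals of distinct integers
$\lfloor m^c\rfloor$ if and only if $r<\sum_{m\ge1}1/\lfloor m^c\rfloor$.
\end{enumerate}
\end{corollary}

\subsection{Where the earlier methods stop, and the new ingredient}

\paragraph{The obstruction.}
The induction of \cite{BEG,Li1} adjoins one prime at a time by Olson's theorem
\cite{Olson}. It needs a full set to start from, and an arbitrary sparse set does
not supply one. The circle method of \cite{Croot,Bloom,LS,Tang,Li2} shows instead
that a random subsum is locally equidistributed. For this, $\sum_n\|t/n\|^2$ must
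be large at every nontrivial frequency $t$, where $\|\cdot\|$ is the distance to
the nearest integer.

This requirement fails long before the threshold. Take a graph of density $\delta$
on the primes near $x$, and ignore logarithms. The neighbours $q$ of a prime $p$
may all satisfy $\|a\bar q/p\|\le\delta$ for one $a\not\equiv0\pmod p$, where
$\bar q$ is the inverse of $q$ modulo $p$. The corresponding sum of squares is
about $\delta^3x$. It is small once $\delta<x^{-1/3}$, and a random subsum is then
far from equidistributed at $p$.

\paragraph{The new ingredient.}
In that example the sum of \emph{first} powers is about $\delta^2x$, which stays
large down to $\delta=x^{-1/2}$. First powers turn out to be what matters when we
count the distinct subsums. Write $P(a_1,\dots,a_m)$ for the set of subset sums of
a sequence.

\begin{theorem}[$\ell^1$ inequality]\label{thm:l1}
Let $G$ be a finitely generated abelian group, and give
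$\widehat G=\operatorname{Hom}(G,\R/\Z)$ its Haar probability measure. For $m\ge3$
and $a_1,\dots,a_m\in G$,
\[
|P(a_1,\dots,a_m)|\ \ge\ \frac1{11}\left(\int_{\widehat G}
\exp\Bigl(-\frac{1}{27\log^2(em)}\sum_{i=1}^m\|\chi(a_i)\|\Bigr)\,d\chi\right)^{-1}.
\]
\end{theorem}

For $a_i=i\in\Z$ this gives $\gg m^2/\log^2m$ subset sums, whereas concentration
bounds of Hal\'asz's type \cite{Halasz} give only $m^{3/2}$. The constants do not
depend on $G$. To apply the inequality we count the $t$ for which $\sum_n\|t/n\|$
is small, by showing that each has a short description.

\subsection{Relation to other work}
The proof of Theorem~\ref{thm:l1} uses the subadditive growth function of Erd\H{o}s
and Heilbronn \cite{EH} and Olson \cite{Olson}. It also uses the convexity argument
that leads from heat kernel bounds to Nash inequalities \cite{Coulhon}. Recovering
a frequency at one vertex from its values at the neighbours is an idea of Tang
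\cite{Tang} and Li \cite{Li2}. Lemma~\ref{lem:divisor} adapts Li's divisor count,
and Case~1 of Proposition~\ref{prop:count} uses his observation that small
congruent residues coincide. Counting objects through small fingerprints goes back
to Kleitman and Winston \cite{KW}. The passage from many subset sums to a long
interval follows Szemer\'edi and Vu \cite{SV} and Conlon, Fox and Pham \cite{CFP}.

Bloom \cite{Bloom2} and Agrawal \cite{Agrawal} represent rationals using shifted
primes and shifted Golomb primes, which have logarithmic density; Agrawal also
joins different scales through a common modulus. Van Doorn and Kova\v{c} \cite{DK}
construct lacunary sequences that represent all rationals in an interval. We know
of no earlier central block theorem for arbitrary sets of density $N^{-c}$.

\section{Notation and the reduction to expanders}\label{sec:prelim}

Implied constants are absolute until Section~\ref{sec:thin}.

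\begin{definition}\label{def:graph}
Let $U\le V$ be positive integers and put $M=UV$. A \emph{$(U,V)$-graph} is a
bipartite graph with at least one edge, whose classes are sets of integers
$\cU\subseteq[U,2U)$ and $\cV\subseteq[V,2V)$, regarded as disjoint. We require
that adjacent vertices be coprime and that different edges $\{u,v\}$ have different
products $uv$.
\end{definition}

We identify each edge with its product, so the edge set is a set of integers
$B\subset[M,4M)$. Put $E=|B|$ and $\mu=E/M$. For a vertex $z$, let $z^*=V$ if
$z\in\cU$ and $z^*=U$ if $z\in\cV$. For a set $W$ of vertices, $\vol W$ is the sum
of their degrees and $e(W,W^c)$ is the number of edges leaving $W$. Finally,
$T\ge1$ denotes any number such that each integer $h$ with $0<|h|\le2M$ is
divisible by at most $T$ vertices of each class.

\begin{definition}
Let $0<\delta,\phi\le1$. A $(U,V)$-graph is a \emph{$(\delta,\phi)$-expander} if
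$\deg z\ge\delta z^*$ for every vertex $z$, and
$e(W,W^c)\ge\phi\min(\vol W,\vol W^c)$ for every set $W$ of vertices. Its
\emph{strength} is
\[
J=\frac{\phi^2\delta^2U}{1024\,T}.
\]
\end{definition}

In an expander $|\cU|\ge\delta U$, and so $E\ge\delta^2UV$. Hence
\begin{equation}\label{eq:basic}
\frac{\delta^2}4\le\frac\mu4\le R(B)\le\mu\le1,\qquad
\delta U\ge\delta^2U\ge1024J,\qquad E\ge J^2 .
\end{equation}
The following extraction is standard.

\begin{lemma}[extraction]\label{lem:extract}
A $(U,V)$-graph with $E_0$ edges contains a $(\delta,\phi)$-expander with
$\delta=E_0/(8M)$ and $\phi=1/(8\log_2(2M))$.
\end{lemma}

\begin{proof}
Apply the following operations for as long as possible, computing degrees in the
current graph. First, delete a vertex $z$ of degree less than $\delta z^*$. Second,
if the vertices of a connected component split as $W\sqcup W'$ with
$\vol W\le\vol W'$ and fewer than $\phi\vol W$ edges between the parts, delete
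those edges.

The first operation removes at most $2\delta M=E_0/4$ edges in total. For the
second, charge $\phi$ to each edge-end in $W$. The volume of the component
containing that end is at least halved, so each end is charged at most
$\log_2(2E_0)$ times. Since $E_0\le M$, at most $E_0/4$ edges are removed in this
way. Some edge therefore survives, and its component is the required expander.
\end{proof}

\section{The skeleton of the proof}\label{sec:skeleton}

Theorem~\ref{thm:main} rests on the following statement, which is proved in
Sections~\ref{sec:l1}--\ref{sec:block}.

\begin{proposition}[central block]\label{prop:block}
There is an absolute constant $C_0$ such that the following holds. If
$0<\eps\le\frac1{10}$ and an expander has strength
$J\ge C_0\eps^{-1}\log^5(2M)$, then its edge set is $\eps$-full.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:block}]
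Fix a factorisation of each $n\in A$ into two factors at most $y$, using the prime
factorisation in case (ii). Removing the greatest common divisor $d$ of the two
factors gives $n=d^2uv$ with $\gcd(u,v)=1$ and $u\le v\le y$. Classify $n$ by $d$
and by the powers of two $U\le V$ for which $u\in[U,2U)$ and $v\in[V,2V)$. The sum
of $1/d$ over all classes is $O(\log^3N)$, so some class has
$E_0\gg|A|/(d\log^3N)$ elements. Its pairs $\{u,v\}$ form a $(U,V)$-graph with
$d^2UV\le N$ and $V\le y$.

Lemma~\ref{lem:extract} gives an expander with edge set $B'$ and with
\begin{equation}\label{eq:params}
\phi\gg\frac1{\log N},\qquad
\delta^2U\gg\frac{|A|^2}{Ny\log^6N},\qquad
\frac{\delta^2}{d^2}\gg\frac{|A|^2}{N^2\log^6N}.
\end{equation}
Thus $J\gg|A|^2/(TNy\log^8N)$. In case (i) the divisor bound allows $T=N^{o(1)}$.
In case (ii) the vertices are primes, so we may take $T=\log_2(2N)$. In both cases
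$J\ge C_0\eps^{-1}\log^5(2N)$, and $B'$ is $\eps$-full.

Put $B=\{d^2n:n\in B'\}\subseteq A$. Dilation preserves fullness. By
\eqref{eq:basic} and \eqref{eq:params} we have $|B|\ge1/\eps$ and
$R(B)\ge\delta^2/(4d^2)\ge y/(\eps N)$.

For the last assertion take $u\in\cU$. Then $u\mid L(B')$ and
$1/u\le\delta^2/1024\le R(B')/256$. So $[\eps R(B'),(1-\eps)R(B')]$ contains a
positive multiple of $1/u$. The corresponding subsum of $B$ has denominator at most
$d^2u<d^2M\le\min B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
(a) It suffices to write each $y$-smooth $n\le N$ as a product of two factors at
most $y$. We may assume $n>y$, and we need a divisor of $n$ in $[N^{1/3},y]$. If
$n$ has a prime factor at least $N^{1/3}$, take it. Otherwise multiply prime
factors of $n$ until the product first reaches $N^{1/3}$.

(b) Discard the elements up to $\sqrt N$, and put $y=N^{1/2+\eta/4}$. Multiplying
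prime factors until the product first reaches $N^{1/2-\eta/4}$ splits each
remaining element into two factors at most $y$. Theorem~\ref{thm:main}, with
$3\eta/4$ in place of $\eta$, gives an $\eps$-full set $B$ with
$\eps=N^{-3\eta/4}$ and $N^{-1/2}\le\eps R(B)\le1$. Let $d$ be the largest divisor
of $L(B)$ with $1/d\ge\eps R(B)$. Then $d\le\sqrt N<L(B)$, so $dp\mid L(B)$ for
some prime $p\le N^{\eta/2}$. Maximality gives
$1/d<p\,\eps R(B)\le(1-\eps)R(B)$. Hence $1/d$ is a subsum of $B$, and it has at
least two terms because $d<\min B$.
\end{proof}

\section{The \texorpdfstring{$\ell^1$}{l1} inequality}\label{sec:l1}

We prove Theorem~\ref{thm:l1}. Put $\ell=\log(em)$. For $I\subseteq\{1,\dots,m\}$
write
\[
\|\chi\|_I=\sum_{i\in I}\|\chi(a_i)\|,\qquad
Z_I=\int_{\widehat G}\exp\bigl(-\|\chi\|_I/\ell^2\bigr)\,d\chi .
\]
For a finite nonempty set $S\subseteq G$ let
$\lambda_S(a)=|(S+a)\setminus S|/|S|$. This function takes values in $[0,1]$ and
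is subadditive, so $\lambda_S(ja)\le j\lambda_S(a)$ for $j\ge1$.

\begin{lemma}[growth]\label{lem:growth}
For all such $I$ and $S$,
\[
\sum_{i\in I}\lambda_S(a_i)\ \ge\ 4\ell\log\frac1{2|S|Z_I}.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure on $\widehat G$ with density
$|S|^{-1}\bigl|\sum_{s\in S}e^{2\pi i\chi(s)}\bigr|^2$. This density is at most
$|S|$, and orthogonality gives $\int(1-\cos2\pi\chi(a))\,d\nu=\lambda_S(a)$. From
the Fourier series
\[
\|x\|=\frac2{\pi^2}\sum_{j\ge1,\ j\text{ odd}}\frac{1-\cos2\pi jx}{j^2}
\]
we obtain
\[
\int\|\chi(a)\|\,d\nu\ \le\ \frac14\sum_{j\ge1}\frac{\lambda_S(ja)}{j^2}
\ \le\ \frac14\Bigl(\ell\,\lambda_S(a)+\frac1m\Bigr).
\]
Here we used subadditivity for $j\le m$ and the bound $\lambda_S\le1$ for $j>m$.
On the other hand, Jensen's inequality gives
\[
\exp\Bigl(-\frac1{\ell^2}\int\|\chi\|_I\,d\nu\Bigr)
\le\int\exp\bigl(-\|\chi\|_I/\ell^2\bigr)\,d\nu\le|S|Z_I .
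\]
Therefore $\ell\sum_{i\in I}\lambda_S(a_i)+1\ge4\ell^2\log(1/(|S|Z_I))$. The lemma
follows because $4\ell^2\log2>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Let $Z$ be the integral in the theorem. Draw $m$ indices independently and
uniformly from $\{1,\dots,m\}$. After $j$ draws, let $I_j$ be the set of indices
not yet drawn, and let $S_j$ be the set of subset sums of $(a_i)_{i\notin I_j}$.
Thus $S_0=\{0\}$. Write $\Ex_j$ for expectation given the first $j$ draws.

\emph{The unused elements.} For $0\le s\le1$ and fixed $\chi$, the inequality
$e^x-1\le2x$ on $[0,\frac12]$ gives
\[
\Ex_j\,e^{-s\|\chi\|_{I_{j+1}}}
=e^{-s\|\chi\|_{I_j}}\Bigl(1+\frac1m\sum_{i\in I_j}\bigl(e^{s\|\chi(a_i)\|}-1\bigr)\Bigr)
\le e^{-s(1-2/m)\|\chi\|_{I_j}} .
\]
Iterate this, and use $(1-2/m)^m\ge1/27$ for $m\ge3$. We get $\Ex\,Z_{I_m}\le Z$,
so $Z_{I_m}\le2Z$ with probability at least $\frac12$.

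\emph{The growth of $S_j$.} Put $D_j=\log(1/(4Z|S_j|))$. Let $X_j=D_j$ if
$D_j\ge1$ and $Z_{I_j}\le2Z$, and let $X_j=0$ otherwise. As $j$ increases, $D_j$
does not increase and $Z_{I_j}$ does not decrease. So $X_j=0$ implies $X_{j+1}=0$.

Suppose $X_j>0$. If the next index is $i\in I_j$, then
$D_{j+1}=D_j-\log(1+\lambda_{S_j}(a_i))$, which lies between $0$ and
$D_j-\frac12\lambda_{S_j}(a_i)$. Otherwise $D_{j+1}=D_j$. By
Lemma~\ref{lem:growth},
\[
\Ex_jX_{j+1}\le X_j-\frac1{2m}\sum_{i\in I_j}\lambda_{S_j}(a_i)
\le\Bigl(1-\frac{2\ell}m\Bigr)X_j\le e^{-2\ell/m}X_j .
\]
Since $Z\ge e^{-m}$, we have $X_0\le m$. Hence $\Ex X_m\le me^{-2\ell}<\frac12$,
and $X_m=0$ with probability greater than $\frac12$.

Some outcome therefore has both $Z_{I_m}\le2Z$ and $X_m=0$. For this outcome
$D_m<1$, that is, $|S_m|>1/(4eZ)>1/(11Z)$.
\end{proof}

\section{The arithmetic core: counting frequencies}\label{sec:count}

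In this section $B$ is the edge set of a $(\delta,\phi)$-expander of strength
$J\ge1$, and $L=L(B)$. By \eqref{eq:basic}, $U\ge1024$. For $t\in\R$ and
$B'\subseteq B$ put
\[
\|t\|_{B'}=\sum_{n\in B'}\|t/n\| .
\]

\begin{proposition}[few frequencies]\label{prop:count}
There is an absolute constant $C_1\ge1$ such that, for every $\rho\ge1$,
\[
\#\{t\in\Z/L\Z:\ \|t\|_B\le\rho\}\ \le\ \frac{33\rho}{\mu}\,M^{C_1\rho/J}.
\]
\end{proposition}

The factor $\rho/\mu$ accounts for the small integers $t$. We first show that a
frequency is essentially determined by its residues on a quarter of the graph.

\subsection{Propagation}

\begin{lemma}[divisor count]\label{lem:divisor}
Let $s\in\Z$, let $z$ be a vertex with $z\nmid s$, and let $\xi>0$. At most
$T(4\xi z^*+1)$ neighbours $z'$ of $z$ satisfy both $z'\mid s$ and
$\|s/(zz')\|\le\xi$.
\end{lemma}

\begin{proof}
For such a neighbour, let $h$ be a residue of $s$ modulo $zz'$ of least absolute
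value. Then $h\equiv s\pmod z$ and $|h|\le2\xi zz^*$, which leaves at most
$4\xi z^*+1$ values of $h$. Also $z'\mid h$ and $0<|h|\le2M$, so each value arises
from at most $T$ neighbours.
\end{proof}

Call a vertex $z$ \emph{heavy} for the integer $t$ if the sum of $\|t/n\|$ over the
edges $n$ at $z$ exceeds $J$. The \emph{record} of $t$ is the set of pairs
$(z,\,t\bmod z)$ with $z$ heavy. If $\|t\|_B\le\rho$, there are at most $2\rho/J$
heavy vertices. There are at most $2U^2+2V^2<M^2$ possible pairs. So the number of
records of such $t$ is at most
\begin{equation}\label{eq:records}
M^{4\rho/J}.
\end{equation}

\begin{lemma}[propagation]\label{lem:propagate}
Suppose that the integers $t,t'$ have the same record, and that the vertices
dividing $t-t'$ have volume at least $E/2$. Then $t\equiv t'\pmod L$.
\end{lemma}

\begin{proof}
Put $s=t-t'$, and suppose that the set $W$ of vertices not dividing $s$ is
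nonempty. The total volume is $2E$, so $\vol W^c\ge\frac14\vol W$ and
$e(W,W^c)\ge\frac\phi4\vol W$. Hence some $z\in W$ has $k\ge\phi\delta z^*/4$
neighbours that divide $s$. Note that $k\ge4T$, because $J\ge1$.

Apply Lemma~\ref{lem:divisor} with $\xi=k/(16Tz^*)$. At most $k/4+T\le k/2$ of
these neighbours have $\|s/(zz')\|\le\xi$. Summing over the edges at $z$,
\[
\sum_{n\text{ at }z}\|s/n\|\ >\ \frac{k\xi}2=\frac{k^2}{32Tz^*}
\ \ge\ \frac{\phi^2\delta^2z^*}{512T}\ \ge\ 2J .
\]
So $z$ is heavy for $t$ or for $t'$. Since the records agree, $z\mid s$, a
contradiction. Thus every vertex divides $s$. Adjacent vertices are coprime, so
every edge divides $s$ as well.
\end{proof}

\subsection{Fingerprints}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\cT$ be the set to be counted.

\emph{Case 1: $\rho\le\phi\mu U/32$.} Fix $t\in\cT$. For each edge $n$, let $h(n)$
be a residue of $t$ modulo $n$ of least absolute value. Call $n$ \emph{bad} if
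$|h(n)|\ge U/2$, and \emph{good} otherwise. A bad edge has $\|t/n\|\ge U/(8M)$, so
there are at most $8M\rho/U\le\phi E/4$ bad edges. If two good edges meet at $z$,
their values of $h$ are congruent modulo $z\ge U$ and differ by less than $U$. So
these values are equal.

Consider the components of the spanning subgraph of good edges, with volumes
measured in the original graph. If all had volume at most $E$, then summing the
expansion inequality over them would give at least $\phi E$ bad edges. So some
component has volume greater than $E$. It contains at least $E/4$ good edges. They
share one value $h$, and every vertex of the component divides $t-h$. These edges
show that $\rho\ge\frac E4\cdot\frac{|h|}{4M}$, so $|h|\le16\rho/\mu$.

By Lemma~\ref{lem:propagate}, $t$ would be determined by $h$ and its record if the
component were the same for all $t$. It is enough that any two such components
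overlap in volume at least $E/2$. This holds: the complement $W$ of the component
has $\phi\vol W\le e(W,W^c)\le\phi E/4$, so $\vol W\le E/4$. There are at most
$33\rho/\mu$ values of $h$, and \eqref{eq:records} completes this case.

\emph{Case 2: $\rho>\phi\mu U/32$.} Put
\[
\xi=\frac{256\rho}E,\qquad k_0=T(8\xi U+1),\qquad \sigma=\frac{1000k_0}{\delta U}.
\]
Since $|\cU|\le E/(\delta V)$ and $\mu<32\rho/(\phi U)$,
\begin{equation}\label{eq:fingerprint}
\sigma|\cU|\ \ll\ \frac{T\rho}{\delta^2V}+\frac{T\mu}{\delta^2}
\ \ll\ \frac{T\rho}{\phi\delta^2U}\ \ll\ \frac\rho J .
\end{equation}
If $\sigma\ge1$, then $|\cU|\ll\rho/J$. By Lemma~\ref{lem:propagate}, $t$ is
determined by its record and its residues modulo the vertices of $\cU$, and we are
done. So assume $\sigma<1$. Let $X$ contain each vertex of $\cU$ independently with
probability $\sigma$.

Fix $t\in\cT$. Call an edge $n$ \emph{cheap} if $\|t/n\|\le\xi$, and \emph{dear}
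otherwise. There are at most $E/256$ dear edges. Call $v\in\cV$ \emph{typical} if
at most $\frac1{16}\deg v$ of its edges are dear. The other vertices of $\cV$ have
volume at most $E/16$. Let $Y_v$ be the number of cheap edges from $v$ to $X$ minus
the number of dear ones, and call $v$ \emph{pinned} if $Y_v>k_0$.

For typical $v$, the variable $Y_v$ has mean at least $\frac78\sigma\deg v$ and
variance at most $\sigma\deg v$. Also $\sigma\deg v\ge1000k_0\ge1000$. By
Chebyshev's inequality, $v$ fails to be pinned with probability at most $1/500$.
By Markov's inequality, with probability at least $1-16/500$ the pinned vertices
have volume at least $7E/8$. In that event we say that $X$ \emph{serves} $t$. With
probability at least $3/4$ we have $|X|\le4\sigma|\cU|$. Averaging over $t$, we
may fix a set $X$ with $|X|\le4\sigma|\cU|$ that serves at least half of $\cT$.

Suppose that $X$ serves $t$ and $t'$, and that $t\equiv t'\pmod u$ for all
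$u\in X$. Let $v$ be pinned for both. If $v$ has $x$ edges to $X$, then more than
$(x+k_0)/2$ of them are cheap for $t$, and likewise for $t'$. So more than $k_0$
are cheap for both, and these satisfy $\|(t-t')/n\|\le2\xi$.
Lemma~\ref{lem:divisor} now forces $v\mid t-t'$. The vertices pinned for both have
volume at least $3E/4$. So if $t$ and $t'$ also have the same record, they are
equal by Lemma~\ref{lem:propagate}. Therefore
\[
|\cT|\le2\,(2U)^{|X|}M^{4\rho/J}\le2M^{O(\rho/J)}
\]
by \eqref{eq:records} and \eqref{eq:fingerprint}.
\end{proof}

For $B'\subseteq B$ define
\[
Z(B',K)=\frac1L\int_0^L\exp\bigl(-\|t\|_{B'}/K\bigr)\,dt .
\]
This is an integral of the kind in Theorem~\ref{thm:l1}, for the integers $L/n$
with $n\in B'$. It is nondecreasing in $K$.

\begin{corollary}\label{cor:integral}
If $1\le K\le J/(2C_1\log M)$, then $Z(B,K)\ll K/(\mu L)$.
\end{corollary}

\begin{proof}
Rounding $t$ to the nearest integer changes $\|t\|_B$ by at most
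$R(B)/2\le\frac12$. Proposition~\ref{prop:count} with $\rho=jK$ then gives
\[
L\cdot Z(B,K)\ll\sum_{t\bmod L}e^{-\|t\|_B/K}
\le\sum_{j\ge1}e^{1-j}\cdot\frac{33jK}\mu\,e^{j/2}\ll\frac K\mu .\qedhere
\]
\end{proof}

\section{From many subsums to a central block}\label{sec:block}

We use the following theorem on sums of dense sets.

\begin{theorem}[Lev \cite{Lev}]\label{thm:lev}
Let $k,l\ge1$ and $n_0\ge3$ be integers. Let $S_1,\dots,S_k\subseteq[0,l]$ be sets
of at least $n_0$ integers each, none contained in an arithmetic progression of
difference greater than $1$. If $k\ge2\lceil(l-1)/(n_0-2)\rceil$, then
$S_1+\dots+S_k$ contains $k(n_0-1)$ consecutive integers.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $B$ be the edge set and $L=L(B)$. Since $C_0$ is large, so is $J$. Put
\[
K_0=27\log^2(eM),\qquad w=\Bigl\lfloor\frac J{4C_1K_0\log M}\Bigr\rfloor .
\]
The hypothesis gives $w\gg C_0\eps^{-1}K_0$.

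\emph{Step 1 (a random partition).} Colour the edges independently and uniformly
with $w$ colours, and let $B'$ be one colour class. For $0\le x\le1$ we have
$1-(1-e^{-x})/w\le e^{-x/(2w)}$. So Corollary~\ref{cor:integral} gives
\[
\Ex\,Z(B',K_0)\le Z(B,2wK_0)\ll\frac{wK_0}{\mu L}.
\]
Call $B'$ \emph{useful} if $Z(B',K_0)\le8Z(B,2wK_0)$, if $R(B')\le8R(B)/w$, and if
$B'$ has an edge at every vertex. Each of the first two conditions fails with
probability at most $\frac18$. By \eqref{eq:basic}, the third fails with
probability at most $(U+V)e^{-\delta U/w}\le Me^{-1024J/w}<\frac18$. We can
therefore fix a colouring with at least $w/2$ useful classes.

\emph{Step 2 (each useful class has dense subsums).} For a useful class $B'$,
consider the set of integers $L\cdot\cE(B')$. It lies in $[0,l]$, where
$l=\lfloor8\mu L/w\rfloor$. It contains $0$ and the numbers $L/n$ with $n\in B'$.
Every vertex divides $L(B')$, so $L(B')=L$, and these numbers have greatest common
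divisor $1$. Thus the set lies in no progression of difference greater than $1$.

Since $3\le|B'|\le M$, Theorem~\ref{thm:l1} shows that the set has at least
\[
n_0=\Bigl\lceil\frac{c\mu L}{wK_0}\Bigr\rceil
\]
elements, for an absolute constant $c>0$. As $\mu M=E\ge J^2$ and $wK_0\le J$, we
have $n_0\ge cJL/M\ge4L/M\ge4$.

\emph{Step 3 (a short block).} Let $k=2\lceil(l-1)/(n_0-2)\rceil$. Then
$2\le k\ll K_0$, so $8k\le\eps w$ if $C_0$ is large enough. Let $B_0$ be the union
of $k$ useful classes. Then $R(B_0)\le\eps R(B)$. By Theorem~\ref{thm:lev},
$L\cdot\cE(B_0)$ contains a block of at least $n_0\ge L/M$ consecutive integers.
This block lies in $[0,\eps LR(B)]$.

\emph{Step 4 (extending the block).} Adjoin the elements $n\in B\setminus B_0$ one
at a time. Since $L/n\le L/M$, each of them extends the block to the right by
$L/n$ without a gap. The final block starts at or below $\eps LR(B)$, and it ends
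at or above $LR(B\setminus B_0)\ge(1-\eps)LR(B)$.
\end{proof}

\section{The threshold is sharp}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Call the primes up to $N/(4y)$ \emph{small}, and the primes in $(y/2,y]$
\emph{large}. These ranges are disjoint. Let $s\ge1$ be the number of small primes,
and put $\xi=1/(2\sqrt s)$ and $k=\lceil\sqrt s/4\rceil$. Then $k\xi\le\frac58$,
and $\xi p\ge1$ for every large prime $p$.

Fix a large prime $p$ and choose a nonzero residue $a_p$ modulo $p$ at random. For
each small prime $q$, the least positive residue of $a_p\bar q$ is at most $\xi p$
with probability at least $\xi/2$. So we can fix $a_p$ for which $k$ small primes
$q$ have this property. Put these $k$ products $pq$ into $A$. Chebyshev's bounds
give $|A|\gg\sqrt{Ny}/(\log N)^{3/2}$, and every element of $A$ is at most $N/4$.

For a rational $r$ with squarefree denominator, let $\psi_p(r)\in\{0,\dots,p-1\}$
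be the residue of $a_ppr$ modulo $p$. For $S\subseteq A$ the construction gives
$\psi_p(R(S))\le5p/8$. Moreover $\psi_p(R(S))=0$ only if $S$ contains no multiple
of $p$. So every large prime occurring in $S$ divides the denominator of $R(S)$.
If two occur, that denominator exceeds $y^2/4\ge N/4$. If only one occurs, then
each small prime occurs at most once, and the denominator is $L(S)$. This proves
the second property.

Now let $B\subseteq A$ with $|B|\ge3$, and put $L=L(B)$. Suppose that two large
primes occur in $B$, and let $p$ be the smallest that occurs. At least two of the
integers $L/n$ are then at least $p$, so $LR(B)\ge2p$. Hence
$[\frac1{10}R(B),\frac9{10}R(B)]$ contains $p$ consecutive multiples of $1/L$. One
of them has $\psi_p=p-1>5p/8$ and is not a subsum.

If only one large prime occurs, take an odd small prime $q\mid L$. It divides just
one element of $B$, so $LR(B)\ge2q$. For subsums $r$, the number $qr$ takes only
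two values modulo $q$. On the multiples of $1/L$ in the same interval it takes all
$q$ values. So again $B$ is not $\frac1{10}$-full.
\end{proof}

\section{Graham's criterion for thin sets}\label{sec:thin}

\subsection{Gluing full sets}

\begin{lemma}[gluing]\label{lem:glue}
Let $B_1,\dots,B_k$ be disjoint sets, where $B_i$ is $\eps_i$-full and
$\eps_i\le\frac15$. Suppose that for each $i\ge2$ there are $i'<i$ and a common
divisor $d_i$ of $L(B_i)$ and $L(B_{i'})$ with
\[
1/d_i\le\min\{\eps_iR(B_i),\ \eps_{i'}R(B_{i'})\}.
\]
Put $B=\bigcup_iB_i$ and $\alpha=2\sum_i\eps_iR(B_i)$. Then $\cE(B)$ contains every
multiple of $1/L(B)$ in $[\alpha,R(B)-\alpha]$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Let $B'=\bigcup_{i<k}B_i$ and
let $I'$ be the interval that the induction gives for $B'$. Let
$I=[\eps_kR(B_k),(1-\eps_k)R(B_k)]$. The length of $I'$ is
$\sum_{i<k}(1-4\eps_i)R(B_i)$, so both $I$ and $I'$ have length at least $1/d_k$.

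Let $r\in[\alpha,R(B)-\alpha]$ be a multiple of $1/L(B)$. It lies in $I'+I$ at
distance at least $1/d_k$ from both ends. Hence $I'\cap(r-I)$ is a closed interval
of length at least $1/d_k$. Write $r=r'+r''$, where $r'$ is a multiple of $1/L(B')$
and $r''$ is a multiple of $1/L(B_k)$. We may transfer any multiple of $1/d_k$ from
one to the other, and so arrange that $r'\in I'\cap(r-I)$. Then $r'\in\cE(B')$ and
$r''\in\cE(B_k)$.
\end{proof}

\begin{remark}
The theorem of Tang and Li on Erd\H{o}s Problem \#306 follows quickly. Given $a/b$
in lowest terms with $b$ squarefree, fix $D>1$ with $\frac12\log^2D>a/b$, and let
$j$ be large. For $j\le i<k\le Dj$, take the complete bipartite graph between the
primes of $[2^i,2^{i+1})$ and those of $[2^k,2^{k+1})$. It is an expander with
$\phi=\frac12$, and it is $2^{-j/2}$-full by Proposition~\ref{prop:block}. By
Lemma~\ref{lem:glue} the union of these graphs is $2^{1-j/2}$-full, and its
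reciprocal sum tends to $\frac12\log^2D$. Remove each prime $p\mid b$ from the
denominator by subtracting one term $1/(pq)$, with $q\in[2^j,2^{j+1})$ a prime in
the appropriate class modulo $p$. What remains lies in the central block.
\end{remark}

\subsection{One large full set at each scale}
Let $A$ be well distributed, with parameters $g,\theta,\kappa$. Implied constants
may now depend on $A$ and $b$. Fix $0<\eta<\theta/2-\kappa$, and put
\[
N_j=g^j,\qquad Q_j=N_j^\theta,\qquad \eps_j=N_{j+1}^{-\eta}.
\]
Let $\cQ_j$ be the set of primes in $(Q_j,gQ_j]$.

\begin{lemma}\label{lem:giant}
Fix $b\ge1$. For all large $j$ there is a $2\eps_j$-full set
$F_j(b)\subseteq A\cap(N_j,N_{j+1}]$ with
\[
1/(\eps_jQ_j)\le R(F_j(b))\le g,
\]
such that $L(F_j(b))$ is divisible by $b$ and by a proportion $1-o(1)$ of the
primes in $\cQ_j$.
\end{lemma}

\begin{proof}
Consider the elements of $A\cap(N_j,N_{j+1}]$ that are divisible by $b$ and by some
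prime of $\cQ_j$. Each is a product of two factors at most $y=N_{j+1}/Q_j$. Apply
Theorem~\ref{thm:main}(i) repeatedly, with $N=N_{j+1}$. This splits these elements
into a remainder of size $O(N_j^{1-\theta/2+\eta})$ and disjoint $\eps_j$-full
\emph{pieces} $B$, each with $\eps_jR(B)\ge1/Q_j$.

An element of the remainder is divisible by only $O(1)$ primes of $\cQ_j$. So,
among the pairs $q,q'$ satisfying \eqref{eq:wd}, the number for which every counted
multiple lies in the remainder is
\[
O\bigl(Q_j^2N_j^{\kappa-\theta/2+\eta}\bigr)=o\bigl(|\cQ_j|^2\bigr).
\]
Thus for almost all pairs, $qq'$ divides an element of some piece.

Join two pieces if their least common multiples share a prime of $\cQ_j$. The
connected clusters of pieces involve disjoint subsets of $\cQ_j$, and almost every
pair of primes lies within one of these subsets. Hence the largest subset has
$(1-o(1))|\cQ_j|$ elements. Let $F_j(b)$ be the union of the pieces in its cluster.
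It is $2\eps_j$-full by Lemma~\ref{lem:glue}, applied along a spanning tree. The
other assertions are immediate.
\end{proof}

\begin{lemma}\label{lem:window}
There are numbers $\alpha_j\ge0$ tending to $0$ such that, for all large $j$, every
rational in $(\alpha_j,\alpha_j+1/Q_j)$ belongs to $\cE(A\cap(N_j,\infty))$.
\end{lemma}

\begin{proof}
Put $R_i=R(F_i(1))$ and $\alpha_j=4\sum_{i\ge j}\eps_iR_i$. This tends to $0$
because $R_i\le g$. Fix a large $j$, and let $r$ be a rational in the stated
interval, with denominator $b$. For $k$ large in terms of $b$ and $j$, consider the
chain
\[
F_j(1),\ F_{j+1}(1),\ \dots,\ F_{k-1}(1),\ F_k(b).
\]
By the prime number theorem, $\cQ_i\cap\cQ_{i+1}$ is a positive proportion of both
$\cQ_i$ and $\cQ_{i+1}$. So the least common multiples of the sets at levels $i$
and $i+1$ share a prime exceeding $Q_{i+1}$, and Lemma~\ref{lem:glue} applies to
the chain.

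The resulting interval has left end at most $\alpha_j+4g\eps_k$. We may assume that
$\eps_i\le\frac1{16}$ for $i\ge j$. The right end is then at least
\[
\sum_{j\le i<k}(1-4\eps_i)R_i\ \ge\ \frac{R_j}2+4\sum_{j\le i<k}\eps_iR_i .
\]
As $k\to\infty$, these two bounds tend to $\alpha_j$ and to
$\alpha_j+R_j/2\ge\alpha_j+1/Q_j$. So the interval contains $r$ for large $k$.
Since $b\mid L(F_k(b))$, the number $r$ is a subsum.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
The condition is clearly necessary. Suppose that $r$ satisfies it but that
$r\notin\cE(A)$. By Lemma~\ref{lem:giant} we may fix $H$ such that
\begin{equation}\label{eq:tail}
R(A\cap(n,g^2n])>1/n\qquad(n>H).
\end{equation}

We first find $s\in\cE(A\cap[1,H])$ with $0<r-s<R(A\cap(H,\infty))$. If
$R(A)=\infty$, take $s=0$. Otherwise choose finite sets $S_k\subseteq A$ with
$R(S_k)>r$ and $R(S_k)\to r$. Along a subsequence they converge pointwise to a set
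$S\subseteq A$, and $R(S)=r$. The set $S$ is infinite, because $r\notin\cE(A)$. The
set $A\setminus S$ is also infinite, because otherwise $S_k\subseteq S$ for large
$k$. So $s=R(S\cap[1,H])$ works.

Choose $j$ large, so that $g^2/N_j<1/Q_j$ and
$0<r-s-\alpha_j<R(A\cap(H,N_j])$. Starting from $r-s-\alpha_j$, run through
$n\in A\cap(H,N_j]$ in increasing order, and subtract $1/n$ whenever the result
stays positive. Some element is skipped; let $n$ be the last. At that moment the
remainder is at most $1/n$, and all later elements are subtracted. By
\eqref{eq:tail} this forces $g^2n>N_j$. So the final remainder lies in $(0,1/Q_j)$.

We have written $r$ as a subsum of $A\cap[1,N_j]$ plus a rational in
$(\alpha_j,\alpha_j+1/Q_j)$. Lemma~\ref{lem:window} gives $r\in\cE(A)$, a
contradiction.

If each term $1/n$ is at most the sum of the later terms, the greedy algorithm
shows that $\cE(A)$ is dense in $[0,R(A))$. This gives the last assertion.
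\end{proof}

\subsection{Two examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) Let $A$ be the set of positive integers without the digit $9$. Maynard's
Type~I estimate \cite[Proposition~7.1]{Maynard}, which has level $50/77>3/5$,
implies that for $X=10^k$
\[
\sum_{\substack{d<X^{3/5}\\ (d,10)=1}}
\Bigl|\#\{a\in A:\ a<X,\ (a,10)=1,\ d\mid a\}-\frac{9^k}{3d}\Bigr|\ll\frac{9^k}{k^3}.
\]
Take $g=10$, $\theta=\frac15$ and $\kappa=\frac1{20}$. Write $b=b_0b_1$ with
$b_0\mid10^f$ and $(b_1,10)=1$. Apply the estimate with $k=j-f$ and $k=j-f+1$ to
the moduli $d=b_1qq'$, and multiply the integers counted by $10^f$. For all but
$O(Q_j^2/j^3)=o(|\cQ_j|^2)$ pairs $q,q'$, we obtain $\gg9^j/Q_j^2$ multiples of
$bqq'$ in $A\cap(10^j,10^{j+1}]$. Since $\log9/\log10>0.954>1-\kappa$, the set $A$
is well distributed.

If $n\in A$ has $k$ digits, then the elements with $k+1$ or $k+2$ digits have
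reciprocal sum at least $0.8\,(0.9^k+0.9^{k+1})>10^{1-k}\ge1/n$.
Theorem~\ref{thm:thin} now applies.

(b) Take $g=2$, $\theta=\frac15$ and $1-1/c<\kappa<\frac1{10}$. Put $X=N^{1/c}$ and
$d=bqq'\asymp N^{2/5}$. We count the $m$ with $N+1\le m^c\le2N$ for which the
fractional part of $m^c/d$ lies in $[0,1/d)$; this is equivalent to
$d\mid\lfloor m^c\rfloor$. Selberg's minorant of degree $2d$ for this interval has
mean at least $1/(2d)$ and Fourier coefficients $O(1/d)$ \cite[Chapter~1]{Mont}.
The second derivative test \cite[Chapter~3]{Mont} gives
\[
\sum_me^{2\pi ihm^c/d}\ll(h/d)^{1/2}X^{c/2}+(d/h)^{1/2}X^{1-c/2}
\qquad(1\le h\le2d).
\]
So the count is at least a positive constant times $X/d$, with an error
$O(N^{1/2})$. Since $1/c-\frac25>\frac12$, the bound \eqref{eq:wd} holds for large
$N$. Finally,
\[
\sum_{k>m}\frac1{\lfloor k^c\rfloor}\ge\frac{(m+1)^{1-c}}{c-1}
\ge9(m+1)^{-1/9}>\frac1m\ge\frac1{\lfloor m^c\rfloor},
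\]
and Theorem~\ref{thm:thin} applies again.
\end{proof}

\section{Scope and open problems}\label{sec:open}

The table lists the number of integers up to $N$ that forces a large full subset,
omitting factors $N^{o(1)}$. The last row follows from the factorisations in the
proof of Corollary~\ref{cor:smooth}.

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
denominators & sufficient size & status\\
\midrule
products of two factors $\le y$, where $y\ge\sqrt N$ & $\sqrt{Ny}$ & sharp\\
$y$-smooth semiprimes, where $y\ge\sqrt N$ & $\sqrt{Ny}$ & sharp up to logarithms\\
$y$-smooth integers, where $y\ge N^{2/3}$ & $\sqrt{Ny}$ & sharp\\
$N^\beta$-smooth integers, where $\beta<2/3$ & $N^{\min\{5/6,\,(3+\beta)/4\}}$ & not known to be sharp\\
\bottomrule
\end{tabular}
\end{center}

In the last row our method uses just one factorisation of each integer, although
very smooth numbers have many.

\begin{question}
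For each $\eta>0$, is there $\beta>0$ such that, for large $N$, every set of
$N^{1/2+\eta}$ integers up to $N$ that are $N^\beta$-smooth contains a
$\frac1{10}$-full subset with at least $N^\beta$ elements?
\end{question}

The range $c<10/9$ in Corollary~\ref{cor:examples} comes from the simplest
exponential sum estimate, and we have not tried to optimise it. Large exponents
would need a different idea.

\begin{question}
Does the criterion of Theorem~\ref{thm:thin} hold for
$\{\lfloor m^c\rfloor:m\ge1\}$ for every $c>1$?
\end{question}

\end{document}
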